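# The Dirichlet Problem for the Minimal Surface System with Steep or Lipschitz Boundary Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain of diameter $\delta$. For convex $\Omega$, M.-T. Wang solved the Dirichlet problem for the minimal surface system when the data $\psi:\overline\Omega\to\mathbb R^m$ satisfy $8n\delta\sup|D^2\psi|+\sqrt2\sup_{\partial\Omega}|D\psi|<1$. We prove that $3\sqrt n\,\delta\sup|D^2\psi|\le1$ suffices, with no condition on $D\psi$. We then prove that the problem remains solvable after adding a uniformly small map of Lipschitz constant $K<1/\sqrt{n-1}$. This second result holds around any nondegenerate solution on any bounded $C^2$ domain, and in that generality the constant $1/\sqrt{n-1}$ is optimal for all $n\ge2$ and $m\ge1$. In particular, Williams' existence theorem for the minimal surface equation holds in every codimension with the same constant.

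## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. The graph of $f:\Omega\to\mathbb R^m$ is minimal when

$$g^{ij}\frac{\partial^2f}{\partial x^i\partial x^j}=0,\qquad g_{ij}=\delta_{ij}+\frac{\partial f}{\partial x^i}\cdot\frac{\partial f}{\partial x^j}.\tag{1.1}$$

By a *solution* we mean a map in $C^2(\Omega)\cap C^0(\overline\Omega)$ satisfying (1.1). It is then smooth in $\Omega$. The Dirichlet problem asks for a solution with given boundary values.

There are two classical answers for $m=1$. Jenkins and Serrin [6] solved the problem for all continuous data on mean convex domains. Williams [14] solved it on every bounded $C^2$ domain for data of Lipschitz constant $K<1/\sqrt{n-1}$ and small oscillation. He also proved that this constant is optimal: if $\partial\Omega$ has negative mean curvature somewhere and $K>1/\sqrt{n-1}$, there are $K$-Lipschitz data of arbitrarily small oscillation with no solution.

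In higher codimension, Lawson and Osserman [8] found smooth data on a ball with no Lipschitz solution. Wang [13] proved existence on convex domains of diameter $\delta$ under the condition

$$8n\delta\sup_\Omega|D^2\psi|+\sqrt2\sup_{\partial\Omega}|D\psi|<1.$$

Here and below, $|D\psi|=\sup_{|v|=1}|D\psi(v)|$ and $|D^2\psi|=\sup_{|v|=1}|D^2\psi(v,v)|$. Ding, Jost and Xin [2, Theorem 1.2] proved existence on convex domains when

$$\sum_\alpha\big(en\delta b_0\sup|D^2\psi^\alpha|+\sup|D\psi^\alpha|\big)<\sqrt{b_0-1}\quad\text{for some }b_0\in(1,9].$$

Both conditions restrict $D\psi$, and both imply $n\delta\sup|D^2\psi|<1/(2e)$. Our first theorem contains these two existence statements.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ convex domain of diameter $\delta$. If $\psi\in C^2(\overline\Omega,\mathbb R^m)$ satisfies*

$$3\sqrt n\,\delta\sup_\Omega|D^2\psi|\le1,\tag{1.2}$$

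*then there is a solution with boundary values $\psi$. It belongs to $C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$ and is nondegenerate.*

A solution $f\in C^1(\overline\Omega)$ is *nondegenerate* if the Jacobi system

$$\operatorname{div}\big(D^2\mathcal A(Df)Du\big)=0,\qquad \mathcal A(B)=\sqrt{\det(I+B^TB)},$$

has no nonzero solution $u\in C^1(\overline\Omega,\mathbb R^m)$ vanishing on $\partial\Omega$.

Beyond convex domains, [2] treats mean convex domains when all components but one are small in $C^2$. Li and Zhou [10] treat arbitrary smooth domains under a joint bound on the oscillation and the first two derivatives of the data. All these results for systems require control of second derivatives. Small Lipschitz data are treated in [1] for strongly quasiconvex integrands with bounded Hessian, a class that excludes area. Our second theorem allows Lipschitz data for (1.1), up to the optimal constant.

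**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be any bounded $C^2$ domain. Suppose that $\psi\in C^2(\overline\Omega,\mathbb R^m)$ gives the boundary values of a nondegenerate solution $f_0\in C^1(\overline\Omega)$. For every*

$$0<K<\frac1{\sqrt{n-1}}$$

*there are $\epsilon>0$ and $\theta>1/2$ such that each $\phi:\partial\Omega\to\mathbb R^m$ with*

$$\operatorname{Lip}_{\partial\Omega}(\phi-\psi)\le K,\qquad\sup_{\partial\Omega}|\phi-\psi|\le\epsilon$$

*is the boundary value of a solution in $C^\infty(\Omega)\cap C^{0,\theta}(\overline\Omega)$. If $\phi$ has a $C^2$ extension to $\overline\Omega$, the solution is in $C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$.*

Theorem B applies to every $\psi$ in Theorem A. It also applies to affine $\psi$ on every domain, since the Jacobi system of a plane is Laplace's equation on that plane. The case $\psi=0$ is Williams' theorem in arbitrary codimension.

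The constant is optimal for every $n$ and $m$. Indeed, a solution with data $(\chi,0,\dots,0)$ has only one nonzero component by the maximum principle, so Williams' examples apply.

For $n\ge3$ and $m\ge2$ the constant is optimal even among mean convex domains. Take such a domain with a boundary point where the mean curvature vanishes and $\partial/\partial x^1$ is a principal direction of positive curvature. Let $\psi=(0,tx^1,0,\dots,0)$ with $t\neq0$. The problem for $\psi+(\chi,0,\dots,0)$ is the scalar problem on $\Omega$ stretched by $\sqrt{1+t^2}$ in the $x^1$ direction. The stretched boundary has a point of negative mean curvature. For any $K>1/\sqrt{n-1}$, Williams' examples therefore contradict the conclusion of Theorem B once $t$ is small.

We do not decide whether the factor $\sqrt n$ in (1.2) is optimal, or whether the restriction on $\sup|\phi-\psi|$ can be dropped for convex $\Omega$ and $\psi=0$. We also do not treat the endpoint $K=1/\sqrt{n-1}$.

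With Lipschitz data the gradient may be unbounded near $\partial\Omega$, and the length or area decreasing conditions used in [2, 10, 13] need not hold. Following [13], we study an ambient quadratic form restricted to the tangent planes of the graph. The new feature is that positivity is required only on a hyperplane of each tangent plane. This gives a maximum principle for the tangential derivatives which tolerates a very large normal derivative. It holds when the tangential slope is less than $1/\sqrt{n-1}$, which is also the threshold for the height barrier.

The maximum principles are established in §2. Estimates near the boundary are derived in §3, and both theorems are proved in §4. Two calculations are placed in the appendix.

## 2 Preliminaries

Let $\Sigma$ be the graph of a solution. We write $T$ for a tangent plane, $\{e_k\}$ for an orthonormal basis of $T$, and $X^T$, $X^\perp$ for the tangent and normal parts of a vector. The operators $\nabla$ and $\Delta$ are those of $\Sigma$, and they act componentwise on vectors and matrices. The coordinates of $\mathbb R^{n+m}$ are harmonic on $\Sigma$, and

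$$\Delta=g^{ij}\partial_i\partial_j,\qquad(1+|Df|^2)^{-1}I\le(g^{ij})\le I.\tag{2.1}$$

We regard $\mathbb R^n$ as a subspace of $\mathbb R^{n+m}$ and call the vectors of $\{0\}\times\mathbb R^m$ vertical.

A symmetric matrix $R$ is identified with the form $R(X)=\langle RX,X\rangle$. Suppose $R$ is invertible and indefinite on $\mathbb R^{n+m}$. Let $E$ and $F$ be the sums of its positive and negative eigenspaces, with orthogonal projections $P_E$ and $P_F$. Let $\kappa=\kappa(R)$ be the largest positive eigenvalue divided by the smallest modulus of a negative eigenvalue. After multiplying $R$ by a positive constant,

$$R\le\kappa P_E-P_F,\qquad R^{-1}\ge\kappa^{-1}P_E-P_F.\tag{2.2}$$

We call $R$ *admissible* if $\dim E=n-1$ and $\kappa<1/(n-1)$. This is an open condition. An admissible form has negative trace on every $n$-plane, because its $n$ largest eigenvalues have negative sum.

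The next two lemmas are proved in the appendix.

**Lemma 2.1.** *Let $R$, $\nu$ and $\Lambda=e^\ell$ be $C^2$ fields of symmetric matrices, vectors and positive numbers near a point of $\Sigma$. Suppose $R+\Lambda^2\nu\otimes\nu$ is nonnegative on the nearby tangent planes and vanishes on a tangent vector $v\ne0$ at the point. Suppose $R$ is invertible there, and either $\dim E=n-1$, or $\dim E=n$ and $\nu\equiv0$. Put $a=\Lambda\langle\nu,v\rangle$ and $\mu=\Lambda a$.*

*Then $Rv+\mu\nu$ is normal to $\Sigma$. If $S$ is its shape operator and $\sigma_k=Se_k+(\nabla_kR)v+\mu\nabla_k\nu$, then*

$$\langle Sv,e_k\rangle=-a^2\nabla_k\ell-\tfrac12(\nabla_kR)(v)-\mu\langle\nabla_k\nu,v\rangle,\tag{2.3}$$

$$\sum_kR^{-1}(\sigma_k)\le\tfrac12(\Delta R)(v)+\mu\langle\Delta\nu,v\rangle+a^2(\Delta\ell-2|\nabla\ell|^2).\tag{2.4}$$

**Lemma 2.2.** *Let $S$ be symmetric and traceless on $\mathbb R^n$, let $|S|^2=\operatorname{tr}S^2$, and let $\tau$ be a unit vector. Put $J=(n-1)|S\tau|^2-(n-2)|S|^2$. If $S$ is singular, then $J\le0$. In all cases, $\langle v,\tau\rangle^2J\le|Sv|^2$ for every $v$.*

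We shall apply Lemma 2.2 as follows. Suppose $\dim E=n-1$ and $\kappa P_E-P_F\ge0$ on $T\cap\nu^\perp$. By counting dimensions, there is a unit vector $\tau\in T\cap F$. The form $P_E$ on $T$ has $\tau$ in its kernel. By the min-max principle, its other eigenvalues are at least $1/(1+\kappa)$. Hence

$$(1+\kappa)P_E\ge I-\tau\otimes\tau\quad\text{on }T.\tag{2.5}$$

**Proposition 2.1.** *In Lemma 2.1, suppose $\Lambda$ is constant, $|v|=1$, and $R$ lies in a fixed compact set of admissible forms. Then*

$$|\mu||\nu^T|\le C,\qquad-\tfrac12(\Delta R)(v)\le C\big(|\nabla R|^2+\mu^2|\nabla\nu|^2\big)+|\mu||\Delta\nu|,$$

*where $C$ depends only on that compact set.*

*Proof.* The first inequality follows from $(Rv+\mu\nu)^T=0$. Put $\rho=|\nabla R|+|\mu||\nabla\nu|$. By (2.3), $z=Sv$ satisfies $|z|\le C\rho$. Choose a unit tangent vector $e\perp v$ and set

$$S_0=S-z\otimes v-v\otimes z+\langle z,v\rangle(v\otimes v+e\otimes e).$$

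Then $S_0$ is symmetric and traceless, $S_0v=0$, and $|\sigma_k-S_0e_k|\le C\rho$.

Normalize $R$ as in (2.2). Since $R\ge0$ on $T\cap\nu^\perp$, (2.5) gives

$$\kappa R^{-1}\ge(1+\kappa)P_E-\kappa I\ge(1-\kappa)I-\tau\otimes\tau\quad\text{on }T.$$

By Lemma 2.2,

$$\kappa\sum_kR^{-1}(S_0e_k)\ge(1-\kappa)|S_0|^2-|S_0\tau|^2\ge\Big(\frac1{n-1}-\kappa\Big)|S_0|^2.$$

Therefore $\sum R^{-1}(\sigma_k)\ge c|S_0|^2-C\rho|S_0|-C\rho^2\ge-C'\rho^2$. Now apply (2.4). □

The next proposition gives a substitute for the superharmonic function $(1+|Df|^2)^{-1/2}$ of codimension one. For an $(n-1)$-plane $E$ and $F=E^\perp$, put

$$M=\frac1{n-1}P_E-P_F.$$

If $E$ comes from an admissible form $R$, then (2.2) shows that

$$R(X)\ge0\quad\Longrightarrow\quad M(X)\ge\frac12\Big(\frac1{n-1}-\kappa(R)\Big)|X|^2.\tag{2.6}$$

**Proposition 2.2.** *Fix $E$ and a unit vector $\nu\in\mathbb R^{n+m}$. Suppose $M\ge c_0I$, with $c_0>0$, on $T\cap\nu^\perp$ throughout an open part of $\Sigma$. Then $M|_T$ is nondegenerate. Let $\Pi$ be its inverse, extended by zero on $T^\perp$. The function $u=\sqrt{-\Pi(\nu)}$ is positive and smooth, and*

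$$\Delta u\le0,\qquad c|\nu^T|\le u\le|\nu^T|,$$

*where $c>0$ depends only on $c_0$.*

*Proof.* Take $\tau$ as in (2.5), with $\kappa=1/(n-1)$. Since $M(\tau)=-1$, we have $\langle\nu,\tau\rangle\neq0$. Let $v\in T$ be $M$-orthogonal to $T\cap\nu^\perp$ with $\langle\nu,v\rangle=1$. For $X\in T$,

$$M(X)=M(X-\langle\nu,X\rangle v)+\langle\nu,X\rangle^2M(v).$$

Thus $M(v)<0$, the form $M|_T$ is nondegenerate, and $\Pi\nu=v/M(v)$. So $u^2=-1/M(v)$. It follows that $\Lambda=1/u$ is the least positive number with $M+\Lambda^2\nu\otimes\nu\ge0$ on $T$, and that $v$ is a null vector of this form.

Testing on $\tau$ gives $u\le|\nu^T|$. Next write $X=X_1+X_2$ with $X_1\in T\cap\nu^\perp$ and $X_2$ parallel to $\nu^T$. Then

$$M(X)\ge c_0|X_1|^2-2|X_1||X_2|-|X_2|^2\ge-C\langle\nu,X\rangle^2/|\nu^T|^2,$$

which gives $u\ge c|\nu^T|$.

Apply Lemma 2.1 with $R=M$ and $\ell=-\log u$. By (2.3), $Sv=-a^2\nabla\ell$. By (2.5), we have on $T$

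$$M\ge-\tau\otimes\tau,\qquad M^{-1}=nP_E-I\ge(n-2)I-(n-1)\tau\otimes\tau.$$

The first inequality gives $0<a^2=-M(v)\le\langle v,\tau\rangle^2$. The second, with Lemma 2.2, gives

$$\sum_kM^{-1}(Se_k)\ge-\frac{|Sv|^2}{\langle v,\tau\rangle^2}\ge-a^2|\nabla\ell|^2.$$

By (2.4), $0\le\Delta\ell-|\nabla\ell|^2=-\Delta u/u$. □

## 3 Boundary gradient estimates

### Convex domains

Assume the hypotheses of Theorem A. By Jung's theorem and convexity, there is $x_*\in\overline\Omega$ with $|x-x_*|\le\delta/\sqrt2$ on $\Omega$. Put

$$A=D\psi(x_*),\qquad|\xi|_A^2=|\xi|^2+|A\xi|^2.$$

Measuring $Df-A$ against this norm makes the estimate independent of the size of $A$.

**Theorem 3.1.** *Let $f\in C^1(\overline\Omega)$ be a solution with boundary values $\psi$. If $|(Df-A)\xi|\le\frac23|\xi|_A$ in $\Omega$ for all $\xi$, then $|(Df-A)\xi|\le\frac35|\xi|_A$ on $\partial\Omega$ for all $\xi$.*

*Proof.* Let $b=\sup|D^2\psi|$, and let $z=\langle f-\psi,e\rangle$ for a unit vector $e\in\mathbb R^m$. Then $|\Delta z|\le b\operatorname{tr}(g^{ij})\le nb$. The function $z+\frac b2|x-x_*|^2$ is subharmonic, so $z\le b\delta^2/4$.

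Fix $p\in\partial\Omega$ with inner unit normal $\nu$. Let $w=\langle x-p,\nu\rangle$, which is nonnegative on $\Omega$, and let $\beta=\max\{\langle\nu,\xi\rangle:|\xi|_A=1\}$. Since $|(\xi,Df\xi)|\le\frac53|\xi|_A$, we have $|\nabla w|\ge\frac35\beta$. Set

$$w_1=\frac{3\beta\delta}{5\sqrt{2n}},\qquad Z=\frac{b\delta^2}4\Big(\frac{2w}{w_1}-\frac{w^2}{w_1^2}\Big).$$

Then $\Delta Z\le-nb$, and $z\le Z$ on the boundary of $\Omega\cap\{w<w_1\}$. Hence $z\le Z$ in this set.

Differentiate at $p$, where the tangential derivatives of $z$ vanish. Since $e$ is arbitrary,

$$|(Df-D\psi)(p)\xi|\le\frac{b\delta^2}{2w_1}|\langle\nu,\xi\rangle|\le\frac53b\delta\sqrt{\frac n2}\,|\xi|_A\le\frac5{9\sqrt2}|\xi|_A.$$

Polarization gives $|D^2\psi(\xi,\xi')|\le b|\xi||\xi'|$, so $|D\psi-A|\le b\delta/\sqrt2\le1/6$. Finally, $\frac5{9\sqrt2}+\frac16<\frac35$. □

### Arbitrary domains

Now assume the hypotheses of Theorem B, and fix $K_1$ with $K<K_1<1/\sqrt{n-1}$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ it is $C^2$, and each $x$ has a unique nearest boundary point $\pi(x)$.

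For a unit vector $e\in\mathbb R^n$ and an $m\times n$ matrix $B$, define

$$R_{e,B}(\xi,y)=K_1^2|\xi'|^2-\langle\xi,e\rangle^2-|y-B\xi'|^2,\qquad\xi'=\xi-\langle\xi,e\rangle e.\tag{3.1}$$

This form is at most $K_1^2I$. It equals $-I$ on the $(m+1)$-plane $\{\xi'=0\}$, and it is positive on the $(n-1)$-plane $\{(\xi',B\xi')\}$. Hence it is admissible.

The field $R_{Dd(x),Df_0(x)}$ is continuous on a closed collar $\{0\le d\le d_*\}$. For small $\eta\in(0,1/2)$, a sufficiently close smooth approximation $R_x$ of this field has two properties on the collar.

* **(R1)** The forms $R_x+\lambda I$, $0\le\lambda\le4\eta$, lie in a compact set of admissible forms and are at most $-\frac12I$ on vertical vectors.
* **(R2)** $R_x(X)\ge\eta|X|^2$ whenever $X=(\xi,y)$ satisfies $|\langle\xi,Dd(x)\rangle|\le\eta|\xi|$ and $|y-Df_0(x)\xi|\le(K+\eta)|\xi|$.

We also need a $C^2$ substitute for $Dd$. Extend $Dd$ from the collar to a bounded Lipschitz field on $\mathbb R^n$, and let $N(x,r)$ be its mollification at scale $r$. Then $|N-Dd|\le Cr$ on the collar. The first and second derivatives of $N$ in $(x,r)$ are bounded by $C$ and $C/r$ respectively. Put $\nu(x)=N(x,\sqrt{d(x)})$, with $\nu=Dd$ on $\partial\Omega$. By (2.1) and the chain rule, on any minimal graph,

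$$|\nu-Dd|\le C\sqrt d,\qquad|\nabla\nu|\le C\Big(1+\frac{|\nabla d|}{\sqrt d}\Big),\qquad|\Delta\nu|\le C\Big(\frac1{\sqrt d}+\frac{|\nabla d|^2}{d^{3/2}}\Big).\tag{3.2}$$

Shrink $d_*$ so that $d_*<1$ and $|\nu-Dd|\le\eta$.

We shall choose $\theta\in(1/2,1)$ close to $1/2$, and then $d_0<d_*$ small. Unless stated otherwise, the constants $c$ and $C$ below are independent of $\theta$, $d_0$ and $f$. Call a solution $f$ *controlled* if

* **(C0)** $\operatorname{Lip}_{\partial\Omega}(f-\psi)\le K$, and $|f-f_0|\le d_0$ in $\Omega$;
* **(C1)** $|Df-Df_0|\le K$ where $d\ge d_0/2$;
* **(C2)** $d^{1-\theta}|Df|\le1$ where $0<d\le d_0$;
* **(C3)** $R+2\eta I\ge0$ on $T\cap\nu^\perp$ where $0<d\le d_0$.

By (R2), $f_0$ is controlled when $d_0$ is small.

**Theorem 3.2.** *The numbers $\theta$ and $d_0$ can be chosen so that the following hold for every controlled solution $f$.*

1. *If $f\in C^1(\overline\Omega)$, then throughout $\{0\le d\le d_0\}$ we have $d^{1-\theta}|Df|\le1/2$, and $R+\eta I\ge0$ on $T\cap\nu^\perp$.*
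2. *If $f=\phi$ on $\partial\Omega$ with $\phi\in C^2(\overline\Omega)$, then $\sup_\Omega|Df|$ is bounded in terms of $\|\phi\|_{C^2}$ and the fixed data.*

The proof uses three lemmas. Let $f$ be controlled. For $p\in\partial\Omega$ and $x$ in the collar, put

$$X(x)=(x,f(x)),\qquad h(x)=|X(x)-X(\pi(x))|,\qquad\Psi_p(x)=-R_p\big(X(x)-X(p)\big).$$

Integrating (C2) gives $d\le h\le3d^\theta$ for $d\le d_0$.

By (R2) and (C0), there is $r_0>0$, independent of $\theta$, $d_0$ and $f$, such that

$$R_p(X(p')-X(p))\ge\eta|X(p')-X(p)|^2\quad\text{for }p,p'\in\partial\Omega,\ |p-p'|\le2r_0.$$

Consequently, for $|x-p|\le r_0$ and $0<d(x)\le d_0$,

$$\Delta\Psi_p\ge c,\qquad\Psi_p\le Ch^2-c|X-X(p)|^2,\qquad\Psi_{\pi(x)}(x)\ge ch^2-Cd^2.\tag{3.3}$$

The first inequality holds because $\Delta\Psi_p=-2\operatorname{tr}_TR_p$. The second follows by taking $p'=\pi(x)$ and using Young's inequality. The third follows from the negativity of $R$ on vertical vectors. These barriers play the part of Williams' scalar barriers [14].

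**Lemma 3.1.** *If $f\in C^1(\overline\Omega)$, then $h\le Cd_0^{1-\theta}d^\theta$ for $d\le d_0$.*

*Proof.* Let

$$k=\sup\{\Psi_p(x)/d(x)^{2\theta}:\ p\in\partial\Omega,\ |x-p|\le r_0,\ 0<d(x)\le d_0\}.$$

By (3.3), $k\le C$, and it suffices to prove $k\le Cd_0^{2-2\theta}$. Assume $k\ge d_0^{2-2\theta}$. The last inequality in (3.3) then gives $h^2\le Ckd^{2\theta}$.

Since $f\in C^1(\overline\Omega)$, we have $h=O(d)$, so the supremum is attained at some $(x,p)$ with $d(x)>0$. There $\Psi_p>0$, so $|X-X(p)|\le Ch<r_0$ if $d_0$ is small. Also $|\nabla\Psi_p|^2\le Ch^2\le Ckd^{2\theta}$.

If $d(x)<d_0$, then $\Psi_p-kd^{2\theta}$ has a local maximum at $x$. Using $\nabla\Psi_p=2\theta kd^{2\theta-1}\nabla d$, we obtain

$$0\ge\Delta\Psi_p-2\theta kd^{2\theta-1}\Delta d-\frac{(2\theta-1)|\nabla\Psi_p|^2}{2\theta kd^{2\theta}}\ge c-Cd_0^{2\theta-1}-C(2\theta-1).$$

We now fix $\theta\in(1/2,1)$ with $C(2\theta-1)<c/2$. The inequality is then impossible for small $d_0$.

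Hence $d(x)=d_0$. There (C0) gives $h\le Cd_0$, and so $k\le Cd_0^{2-2\theta}$. □

The next argument follows the pattern of Korevaar's gradient estimate [7], using Proposition 2.2.

**Lemma 3.2.** *Let $0<t=d(x_0)\le d_0/2$ and $s=\sup_{\{0\le d\le2t\}}h$. Then $|Df(x_0)|\le Cs/t$.*

*Proof.* Note that $t\le s\le6t^\theta$. Put $p=\pi(x_0)$, $e=Dd(x_0)$ and $w=\langle x-x_0,e\rangle$. For a constant $C_1$ chosen below, let

$$V=\{x:|x-x_0|<C_1s,\ |w|<t/2\}.$$

Since $2\theta>1$, we have $|d-t-w|\le CC_1^2s^2\le t/4$ on $\overline V$ when $d_0$ is small. Thus $t/4\le d\le2t$ on $\overline V$.

We first freeze the coefficients in (C3). On $\overline V$ we have $|\nu-e|\le C\sqrt t$ and $|Df|\le Ct^{\theta-1}$. By adding a multiple of $(e,Df\,e)$, any unit vector of $T\cap e^\perp$ can be moved into $T\cap\nu^\perp$ with a change of size at most $Ct^{\theta-1/2}$. Also $|R_x-R_p|\le Cs$. Hence, for small $d_0$,

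$$R_p+3\eta I\ge0\quad\text{on }T\cap e^\perp\text{ over }\overline V.\tag{3.4}$$

By (R1), (2.6) and Proposition 2.2, there is a positive superharmonic function $u$ on $\overline V$ with $c|\nabla w|\le u\le|\nabla w|$. Set

$$\zeta=\Psi_p-\Psi_p(x_0)+s^2-C_2s^2w^2/t^2.$$

Since $|\Psi_p(x_0)|\le Cs^2$, (3.3) gives

$$\zeta\le Cs^2-c|x-x_0|^2-C_2s^2w^2/t^2,$$

where $c$ and $C$ do not depend on $C_1,C_2$. Choose $C_1,C_2$ so that $\zeta<0$ on $\partial V$.

As $\zeta(x_0)=s^2$, the function $\zeta/u$ has a positive interior maximum. At that point,

$$0\ge\frac\zeta u\Delta u\ge\Delta\zeta\ge c-2C_2\frac{s^2}{t^2}|\nabla w|^2.$$

So $u\ge ct/s$ there, and the maximum is at most $Cs^3/t$. Evaluating at $x_0$ gives $|e^T|=|\nabla w|\ge ct/s$.

Finally, let $Y=(\xi,Df(x_0)\xi)$. Write $Y=Y_1+Y_2$ with $Y_1\in T\cap e^\perp$ and $Y_2$ parallel to $e^T$. Then $|Y_2|\le|\xi|/|e^T|$. By (3.4) and (R1), $|Y_1|$ is at most a constant times the length of its $\mathbb R^n$ component, so $|Y_1|\le C(|\xi|+|Y_2|)$. Hence $|Y|\le C|\xi|s/t$. □

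**Lemma 3.3.** *If $f\in C^1(\overline\Omega)$, then $R+\eta I\ge0$ on $T\cap\nu^\perp$ for $0\le d\le d_0$.*

*Proof.* Put $\gamma=(2\theta-1)/4$ and $\omega=d^\gamma$. Take $d_0$ so small that $\omega\le\eta$.

By (R2), (C0) and (C1), $R$ is positive definite on $T\cap\nu^\perp$ over $\{d=0\}$ and $\{d=d_0\}$. By this, (C3) and compactness, there is a constant $\Lambda$, depending on $f$, with two properties:

* $R+\Lambda^2\nu\otimes\nu>0$ on $T$ over $\{d=0\}\cup\{d=d_0\}$;
* $R+3\eta I+\Lambda^2\nu\otimes\nu>0$ on $T$ over $\{0\le d\le d_0\}$.

Let $\lambda\in[0,3\eta]$ be least such that $\widetilde R+\Lambda^2\nu\otimes\nu\ge0$ on all these tangent planes, where $\widetilde R=R+(\omega+\lambda)I$. It suffices to show that $\lambda=0$.

If $\lambda>0$, there is a unit null vector $v$ at a point with $0<d<d_0$. By (C2) and (2.1), $|\nabla d|$ and $|\nu^T|$ are at least $cd^{1-\theta}$. Thus Proposition 2.1 and (3.2) give

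$$1\le Cd^{4\gamma-1}|\nabla d|^2,\qquad|\mu|\le Cd^{2\gamma-1/2},\qquad|\nabla\nu|^2\le C\frac{|\nabla d|^2}d,\qquad|\Delta\nu|\le C\frac{|\nabla d|^2}{d^{3/2}}.$$

It follows that each of

$$|\Delta R|,\qquad|\nabla\widetilde R|^2,\qquad\mu^2|\nabla\nu|^2,\qquad|\mu||\Delta\nu|,\qquad d^{\gamma-1}|\Delta d|$$

is at most $Cd^{2\gamma-2}|\nabla d|^2$. On the other hand,

$$-\Delta\omega=\gamma(1-\gamma)d^{\gamma-2}|\nabla d|^2-\gamma d^{\gamma-1}\Delta d.$$

Proposition 2.1, applied to $\widetilde R$, therefore gives $\gamma(1-\gamma)\le Cd_0^\gamma$ with $C$ independent of $\Lambda$. This is false for small $d_0$. □

*Proof of Theorem 3.2.* Lemmas 3.1 and 3.2 give $d^{1-\theta}|Df|\le Cd_0^{1-\theta}$ for $d\le d_0/2$. The same bound follows from (C1) for $d_0/2\le d\le d_0$. With Lemma 3.3, this proves part 1 for small $d_0$. We now fix $d_0$.

For part 2, constants may also depend on $d_0$ and $\|\phi\|_{C^2}$. Let $z=f-\phi$. Then $|z|\le Cd^\theta$ and $|\Delta z|\le C$.

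The linear map $(\xi,y)\mapsto(y-D\phi\,\xi,\langle Dd,\xi\rangle)$ onto $\mathbb R^{m+1}$ has a uniformly bounded right inverse. Its kernel has dimension $n-1$, so $T$ contains a unit vector orthogonal to the kernel. Therefore $|\nabla z|^2+|\nabla d|^2\ge c$, and $\Delta(|z|^2+d^2)\ge c$ for small $d$.

Choose $k$ with $kc\ge1+\sup_{\{0\le d\le d_0\}}|\Delta d|$. Since $2\theta>1$, there is a small $d_1$ with $k(|z|^2+d^2)\le d/2$ on $\{d=d_1\}$. For a unit vector $e\in\mathbb R^m$ and a large constant $b$, the function

$$\langle z,e\rangle+b\big(k(|z|^2+d^2)-d\big)$$

is subharmonic on $\{0<d<d_1\}$ and nonpositive on its boundary. Hence $|z|\le bd$ there, and $h\le Cd$ for all $d\le d_0$. Lemma 3.2 and (C1) now bound $|Df|$. □

## 4 Proofs of Theorems A and B

Call a compact set $\mathcal B$ of $m\times n$ matrices a *Bernstein set* if every entire solution of (1.1) with $Df\in\mathcal B$ is affine. Theorem 4.1 below supplies the Bernstein sets we need, and Lemma 4.1 converts them into estimates.

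Both proofs use the following setting. Let $\mathcal X=C^{1,1/2}(\overline\Omega,\mathbb R^m)$ and $q>2n$. For $\phi\in C^2(\overline\Omega)$ and $f\in\mathcal X$, let $G_\phi(f)$ be the solution $z\in W^{2,q}(\Omega)$ of

$$g^{ij}(Df)z_{ij}=0\ \text{ in }\Omega,\qquad z=\phi\ \text{ on }\partial\Omega.$$

By the linear theory [4, §§9.5–9.6], $(\phi,f)\mapsto G_\phi(f)$ is a compact $C^1$ map into $\mathcal X$. The fixed points of $G_\phi$ are exactly the solutions in $C^1(\overline\Omega)$ with boundary values $\phi$.

For every $f\in W^{2,q}$ we have the identity

$$\operatorname{div}D\mathcal A(Df)=\mathcal A(Df)\,(I+DfDf^T)^{-1}g^{ij}f_{ij}.$$

Linearizing at a solution shows that the kernel of $I-DG_\phi(f)$ consists of Jacobi fields vanishing on $\partial\Omega$. At a nondegenerate solution this operator is therefore invertible. Such a solution persists under small $C^2$ changes of $\phi$, and it is an isolated fixed point of Leray–Schauder index $\pm1$.

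*Proof of Theorem A.* We use the notation of Theorem 3.1 and proceed in three steps.

1. Consider the form

$$Q(\xi,y)=\tfrac49|\xi|_A^2-|y-A\xi|^2.$$

It is positive on the graph of $A$ and equals $-I$ on vertical vectors. Since $\frac49|z|^2-|y-z|^2\le\frac45|y|^2$ for all $z$, we also have $Q\le\frac45I$. Hence $\dim E=n$ and $\kappa(Q)\le4/5$, however large $A$ is.

Let $f\in C^1(\overline\Omega)$ be a solution with boundary values $\psi$ and $Q\ge0$ on its tangent planes. We claim that $Q>0$ on all of them. Over $\partial\Omega$ this is Theorem 3.1.

Suppose $Q$ has a null tangent vector. For small $t>0$, let $\lambda$ be least such that $R=Q+(\lambda-t|x|^2)I$ is nonnegative on all tangent planes. Then $0\le\lambda\le t\max_{\overline\Omega}|x|^2$. So $R$ has $n$ positive eigenvalues and $\kappa(R)<1$, and it is positive on the tangent planes over $\partial\Omega$. It therefore has a unit null tangent vector at an interior point.

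Apply Lemma 2.1 with $\nu=0$. The vectors $\sigma_k$ are tangent. By (2.2), $R^{-1}$ dominates a positive multiple of $R$, so $R^{-1}(\sigma_k)\ge0$. Then (2.4) gives $0\le-t\operatorname{tr}(g^{ij})$, a contradiction.

2. Such a solution is nondegenerate. This is the stability argument of Lee and Wang [9], applied over $E$. For a compactly supported field $U$, the second variation of area is

$$\mathcal I(U)=\int_\Sigma\sum_k|(\nabla_kU)^\perp|^2+(\operatorname{div}_\Sigma U)^2-\sum_{k,l}\langle\nabla_kU,e_l\rangle\langle\nabla_lU,e_k\rangle.$$

As $\Sigma$ is minimal, it depends only on $U^\perp$.

By (2.2), $|P_FY|^2\le\frac49|Y|^2$ for $Y\in T$. Thus $F$ is complementary to $T$, and $|Y^T|^2\le\frac49|Y|^2$ for $Y\in F$. Given $u\in C_c^\infty(\Omega,\mathbb R^m)$, let $U$ be the $F$-valued field with $U^\perp=(0,u)^\perp$. Since $Df$ is bounded, $|U|\ge c|u|$. Poincaré's inequality gives

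$$\int_\Omega D^2\mathcal A(Df)(Du,Du)=\mathcal I(U)\ge\frac19\int_\Sigma|\nabla U|^2\ge c\int_\Omega|u|^2.$$

The inequality between the outer terms extends to $W_0^{1,2}$ by density. This proves nondegeneracy.

3. The maps $\psi_t=Ax+t(\psi-Ax)$, $0\le t\le1$, satisfy (1.2) and have the same $A$. Consider the set of $t$ for which $\psi_t$ has a solution in $C^1(\overline\Omega)$ with $Q\ge0$ on its tangent planes. It contains $0$. It is open by steps 1 and 2, and closed by Theorem 4.1(a) and Lemma 4.1(b). Hence it contains $1$. Lemma 4.1(b) also gives the stated regularity. □

*Proof of Theorem B.* Fix $\theta$ and $d_0$ as in Theorem 3.2. There are four steps.

1. We first establish compactness. Suppose a family of controlled solutions has uniformly bounded gradients near $x_0\in\overline\Omega$.

If $d(x_0)>d_0/2$, then (C1) gives $|Df-Df_0(x_0)|\le K_1$ in a fixed neighborhood of $x_0$. There the form $R_{e,Df_0(x_0)}$ of (3.1) is nonnegative on $T\cap e^\perp$, for any $e$. If $d(x_0)\le d_0/2$, then (C3) and continuity give $R_{x_0}+3\eta I\ge0$ on $T\cap\nu(x_0)^\perp$ in a fixed neighborhood. In both cases the gradients near $x_0$ lie in one Bernstein set, by Theorem 4.1(b).

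By (C0)–(C2), the controlled solutions are bounded in $C^{0,\theta}(\overline\Omega)$ and have locally uniformly bounded gradients in $\Omega$. By Lemma 4.1(a) and Schauder estimates, they form a compact subset of $C^0(\overline\Omega)\cap C^2_{\rm loc}(\Omega)$.

By Theorem 3.2(2) and Lemma 4.1(b), the controlled solutions with data in a bounded subset of $C^2(\overline\Omega)$ are bounded in $W^{2,q}(\Omega)$ for every $q<\infty$. In particular they are precompact in $\mathcal X$.

2. There is $\epsilon_0\in(0,d_0)$ such that every controlled solution with $\sup|f-f_0|\le\epsilon_0$ satisfies:

* (i) $|Df-Df_0|<K$ where $d\ge d_0/2$;
* (ii) if $f=\psi$ on $\partial\Omega$, then $f=f_0$.

Property (i) follows from interior compactness. Property (ii) follows from compactness in $\mathcal X$, because $f_0$ is an isolated fixed point of $G_\psi$.

Next, there is $\epsilon>0$ such that no controlled solution satisfies both

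$$\sup_\Omega|f-f_0|=\epsilon_0\quad\text{and}\quad\sup_{\partial\Omega}|f-\psi|\le\epsilon.\tag{4.1}$$

Otherwise a limit as $\epsilon\to0$ would contradict (ii).

3. Let $\chi:\mathbb R^n\to\mathbb R^m$ be smooth and $K$-Lipschitz, with $|\chi|\le\epsilon$. Choose $L$ larger than the $\mathcal X$ norms of all controlled solutions with data $\psi+t\chi$, $0\le t\le1$. Let $\mathcal U$ be the set of $f\in\mathcal X$ such that

* $\|f\|_{\mathcal X}<L$ and $\sup|f-f_0|<\epsilon_0$;
* $|Df-Df_0|<K$ where $d\ge d_0/2$;
* $d^{1-\theta}|Df|<1$, and $R+2\eta I>0$ on $T\cap\nu^\perp$, where $0\le d\le d_0$.

This is a bounded open set containing $f_0$.

A fixed point of $G_{\psi+t\chi}$ in $\overline{\mathcal U}$ is a controlled solution. By the choice of $L$, the exclusion of (4.1), property (i) and Theorem 3.2(1), it lies in $\mathcal U$. Hence the Leray–Schauder degree of $I-G_{\psi+t\chi}$ on $\mathcal U$ is independent of $t$. By (ii), it equals $\pm1$ at $t=0$. So there is a controlled solution with boundary values $\psi+\chi$.

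4. Let $\phi$ be as in the theorem. By Kirszbraun's theorem, $(\phi-\psi)|_{\partial\Omega}$ has a $K$-Lipschitz extension to $\mathbb R^n$. Compose it with the nearest point projection onto the closed $\epsilon$-ball, and mollify. This gives maps $\chi_j$ as in step 3 which converge uniformly to $\phi-\psi$ on $\partial\Omega$.

By step 1, a subsequence of the corresponding solutions converges to a controlled solution with boundary values $\phi$. Both regularity assertions follow from step 1. □

It remains to prove the two regularity results. The use of a Harnack inequality in part (b) below is in the spirit of Hildebrandt, Jost and Widman [5].

**Theorem 4.1.** *The following are Bernstein sets:*

*(a) $\{B:Q\ge0\text{ on }\operatorname{graph}B\}$, with $Q$ as in the proof of Theorem A;*

*(b) $\{B:|B|\le L,\ R\ge0\text{ on }(\operatorname{graph}B)\cap\nu^\perp\}$, where $R$ is admissible, $0\ne\nu\in\mathbb R^n$ and $L<\infty$.*

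*Proof.* Let $\Sigma$ be the graph of an entire solution whose gradient lies in the given set $\mathcal B$.

(a) Tangent vectors satisfy $|P_FY|^2\le\frac45|P_EY|^2$. Since $\Sigma$ is complete, $P_E:\Sigma\to E$ is a covering map. So $\Sigma$ is an entire graph over $E$ with singular values at most $\sqrt{4/5}$. Wang's theorem [12] states that an entire minimal graph is a plane if its gradient is bounded and its singular values satisfy $\sup\lambda_i\lambda_j<1$. It applies here.

(b) Normalize $|\nu|=1$. By (2.6) and the compactness of $\mathcal B$, Proposition 2.2 applies to every unit vector $\nu'\in\mathbb R^{n+m}$ near $\nu$, with the same $M$ and $\Pi$. Each $u=\sqrt{-\Pi(\nu')}$ is a positive supersolution of the uniformly elliptic operator $g^{ij}\partial_i\partial_j$ on $\mathbb R^n$. The weak Harnack inequality [4, Theorem 9.22], applied to $u-\inf u$, shows that $u(\rho\,\cdot)\to\inf u$ in measure on the unit ball as $\rho\to\infty$.

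A quadratic form is determined by its values at finitely many suitable $\nu'$. So $\Pi(\rho\,\cdot)$ converges in measure to a constant. The map $B\mapsto\Pi$ is continuous on the compact set $\mathcal B$, and it is injective because the range of $\Pi$ is $\operatorname{graph}B$. Hence $Df(\rho\,\cdot)$ converges in measure to a constant matrix.

Since $Df$ is bounded, the maps $f(\rho\,\cdot)/\rho$ converge to a linear map, uniformly and in every $W^{1,q}$, $q<\infty$, on the unit ball. Thus $\Sigma$ has density one at infinity. By the monotonicity formula it is a plane. □

Boundary Hölder gradient estimates of the kind in the next lemma appear in [3, 11].

**Lemma 4.1.** *(a) If $f$ solves (1.1) on $B_r(x)$ with $Df$ in a Bernstein set $\mathcal B$, then $|D^2f(x)|\le C(\mathcal B)/r$.*

*(b) Consider a family of solutions on a bounded $C^2$ domain, with boundary data in a bounded subset of $C^2(\overline\Omega)$. Suppose each point of $\overline\Omega$ has a neighborhood in which all their gradients lie in one Bernstein set. Then the family is bounded in $W^{2,q}(\Omega)$ for every $q<\infty$.*

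*Proof.* (a) Scale to $r=2$ and $x=0$. If the assertion fails, there are solutions $f_j$ for which $\max_{|y|\le1}(1-|y|)|D^2f_j(y)|\to\infty$. Let $y_j$ be maximum points. Translate $(y_j,f_j(y_j))$ to the origin and dilate the graph by $|D^2f_j(y_j)|$.

The new solutions have Hessian of norm $1$ at the origin, and of norm at most $2$ on balls exhausting $\mathbb R^n$. By Schauder estimates, a subsequence converges in $C^2_{\rm loc}$. The limit is a nonaffine entire solution with gradient in $\mathcal B$, a contradiction.

(b) A finite covering and (a) give $|Df|\le C$ and $|D^2f|\le C/d$. Let $\phi$ be the boundary data of $f$. In $C^2$ coordinates that flatten $\partial\Omega$, each component $z$ of $f-\phi$ is Lipschitz and vanishes on $\{x^n=0\}$. It satisfies a uniformly elliptic equation in which $a^{ij}z_{ij}$ is bounded.

Krylov's boundary estimate [4, Theorem 9.31] bounds the oscillation of $z/x^n$ on half-balls of radius $r$ by $Cr^\alpha$, for a uniform $\alpha\in(0,1)$. So for each $p\in\partial\Omega$ there is an affine map $l_p$ with $|f-l_p|\le C|x-p|^{1+\alpha}$.

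On $B_{d(x)/2}(x)$, the coefficients $g^{ij}$ have Lipschitz constant at most $C/d(x)$. The scaled Schauder estimate for $f-l_{\pi(x)}$ gives $|D^2f|\le Cd^{\alpha-1}$ near $\partial\Omega$. Hence the family is bounded in $C^{1,\alpha}(\overline\Omega)$.

The coefficients now have a uniform modulus of continuity. By the maximum principle, $f$ agrees with the $W^{2,q}$ solution of the linear Dirichlet problem with these coefficients. The linear estimates [4, §§9.5–9.6] complete the proof. □

## 5 Appendix

*Proof of Lemma 2.1.* A null vector of a nonnegative form lies in its kernel, so $N=Rv+\mu\nu$ is normal. Extend $v$ to a tangent field $V$, and put $Z_k=\nabla_kV$, the componentwise derivative at the given point. The normal part of $Z_k$ is $\mathrm{II}(e_k,v)$, where $\mathrm{II}$ is the second fundamental form. Its tangent part can be prescribed freely. Minimality and the Codazzi equation give $(\Delta V)^\perp=2\sum\mathrm{II}(e_k,Z_k^T)$. Thus

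$$\langle N,Z_k\rangle=\langle Sv,e_k\rangle,\qquad\langle N,\Delta V\rangle=2\sum_k\langle Se_k,Z_k\rangle.\tag{5.1}$$

Put $\rho=\Lambda\langle\nu,V\rangle$. The function $\Phi=\frac12(R(V)+\rho^2)$ has a local minimum at the point. There $\rho=a$. With $\beta_k=\Lambda(\langle\nabla_k\nu,v\rangle+\langle\nu,Z_k\rangle)$, we have

$$\nabla\rho=a\nabla\ell+\beta,$$

$$\Delta\rho=a(\Delta\ell+|\nabla\ell|^2)+2\nabla\ell\cdot\beta+\Lambda\Big(\langle\Delta\nu,v\rangle+2\sum_k\langle\nabla_k\nu,Z_k\rangle+\langle\nu,\Delta V\rangle\Big).$$

By (5.1), the equation $\nabla\Phi=0$ is (2.3), and

$$\begin{aligned}0\le\Delta\Phi={}&\sum_k\big(R(Z_k)+2\langle Z_k,\sigma_k\rangle\big)+\tfrac12(\Delta R)(v)+\mu\langle\Delta\nu,v\rangle\\&+|a\nabla\ell+\beta|^2+2a\nabla\ell\cdot\beta+a^2(\Delta\ell+|\nabla\ell|^2).\end{aligned}\tag{5.2}$$

The form $R+\Lambda^2\nu\otimes\nu$ is negative definite on $F\cap\nu^\perp$, so $T\cap F\cap\nu^\perp=0$. If $\dim E=n-1$, the map $Y\mapsto(P_EY,\langle\nu,Y\rangle)$ is therefore an isomorphism from $T$ onto $E\times\mathbb R$. We can thus choose the tangent parts of the $Z_k$ so that

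$$Z_k+R^{-1}\sigma_k\in F,\qquad\beta=-2a\nabla\ell.$$

If $\dim E=n$ and $\nu\equiv0$, then $P_E:T\to E$ is an isomorphism and $a=0$, $\beta=0$, so the same choice is possible.

With this choice,

$$R(Z_k)+2\langle Z_k,\sigma_k\rangle=R(Z_k+R^{-1}\sigma_k)-R^{-1}(\sigma_k)\le-R^{-1}(\sigma_k).$$

The second line of (5.2) becomes $a^2(\Delta\ell-2|\nabla\ell|^2)$. This proves (2.4). □

*Proof of Lemma 2.2.* Let $s_i$ be the eigenvalues of $S$. Their sum is zero, so for $i\ne j$ the Cauchy–Schwarz inequality gives

$$(s_i+s_j)^2\le(n-2)(|S|^2-s_i^2-s_j^2).\tag{5.3}$$

If some $s_j=0$, then $(n-1)s_i^2\le(n-2)|S|^2$ for all $i$, and $J\le0$.

Now suppose $S$ is invertible. Put $r_i=|s_i|\sqrt{(n-2)(|S|^2-s_i^2)}$. By (5.3),

$$|s_i^2-s_j^2|\le(|s_i|+|s_j|)\,|s_i+s_j|\le r_i+r_j\qquad(i\ne j).$$

The intervals $[s_i^2-r_i,s_i^2+r_i]$ meet pairwise, so they have a common point $\lambda$. After division by $s_i^2$, the inequalities $(\lambda-s_i^2)^2\le r_i^2$ say that

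$$(n-1)S^2-(n-2)|S|^2I\le2\lambda I-\lambda^2S^{-2}.$$

Evaluating on $\tau$ gives $J\le2\lambda-\lambda^2|S^{-1}\tau|^2\le|S^{-1}\tau|^{-2}$. The lemma follows because $|\langle v,\tau\rangle|\le|Sv|\,|S^{-1}\tau|$. □
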